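\documentclass[a4paper,intlimits,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Continuity by counting preimages]{Continuity of finite distortion
mappings between manifolds follows from counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of the theorem of Goldstein, Haj\l{}asz and Pakzad that
$W^{1,n}$ mappings of finite distortion between oriented Riemannian
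$n$-manifolds, with compact target, are continuous. We also obtain their
logarithmic oscillation estimate, with a constant that depends only on $n$.
The proof rests on one observation: away from the image of the boundary of a
ball, the number of preimages in that ball is a locally constant integer, and
small energy forces this integer to be zero. No approximation by manifold
valued mappings, retraction or homotopy is needed.
\end{abstract}

\maketitle

\section{Introduction}

The exponent $p=n$ is the borderline case of the Sobolev embedding: for
$n\geq 2$, a function in $W^{1,n}(\R^n)$ need not be continuous, or even
locally bounded. For mappings into $\R^n$, a sign condition on the Jacobian
changes the picture. Given a domain $\Omega\subset\R^n$, a mapping
$f\in W^{1,n}(\Omega,\R^n)$ is said to have \emph{finite distortion} if
$J_f\geq 0$ a.e.\ and $Df$ vanishes a.e.\ on the set $\{J_f=0\}$. The following
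theorem goes back to Vodop'janov and Gol'd\v{s}te\u{\i}n \cite{VG}; modern
accounts are in \cite{HK,IM}.

\begin{theorem}\label{thm:eucl}
Every mapping $f\in W^{1,n}(\Omega,\R^n)$ of finite distortion agrees a.e.\
with a continuous one, and for $0<r<R$ and $B(x,R)\subset\Omega$,
$$
\Big(\osc_{B(x,r)}f\Big)^n\leq\frac{C(n)}{\log(R/r)}\int_{B(x,R)}|Df|^n .
$$
\end{theorem}

From now on, $M$ and $N$ are smooth oriented Riemannian manifolds without
boundary, both of dimension $n\geq 2$, and $N$ is compact. We fix an isometric
embedding $N\subset\R^k$ and let $W^{1,n}(M,N)$ consist of those
$f\in W^{1,n}(M,\R^k)$ whose values lie in $N$ a.e. Then $Df(x)$ maps $T_xM$
into $T_{f(x)}N$ for a.e.\ $x$, the orientations give a sign to its determinant
$J_f(x)$, and finite distortion is defined as before. Our aim is a simple proof
of the main result of Goldstein, Haj\l{}asz and Pakzad \cite{GHP}.

\begin{theorem}\label{thm:main}
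Every mapping $f\in W^{1,n}(M,N)$ of finite distortion has a continuous
representative. For each compact set $Z\subset M$ one can find
$R_o=R_o(Z,N,f)>0$ such that
\begin{equation}\label{eq:main}
\Big(\osc_{B(x,r)}f\Big)^n\leq\frac{C(n)}{\log(R/r)}\int_{B(x,R)}|Df|^n
\qquad\text{for } x\in Z,\ 0<r<R<R_o .
\end{equation}
\end{theorem}

\begin{corollary}
A mapping in $W^{1,n}(M,N)$ whose Jacobian is positive a.e.\ has a continuous
representative.
\end{corollary}

The restriction $n\geq2$ is implicit in \cite{GHP}. For $n=1$ continuity is
automatic, while \eqref{eq:main} fails if $f'(x)=1/(|x|\log^2|x|)$ near $0$.

The classical proof of Theorem~\ref{thm:eucl} retracts $\R^n$ onto a ball,
and a compact manifold admits no such retraction. The proof in \cite{GHP}
builds a substitute. There, $f$ is approximated on a ball by smooth $N$-valued
mappings with the same trace, and a strict inequality for the Jacobian is
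carried through the approximation. The approximating mapping omits a ball in
$N$, whose complement can be retracted. Two mappings are then glued into a
mapping of $\mathbb S^n$, and its degree is computed by a second approximation.
Later, Goldstein and Haj\l{}asz \cite{GH} proved continuity for a class of
Orlicz--Sobolev mappings that contains $W^{1,n}$. Their tools include Lipschitz
approximation of $N$-valued mappings and extension theorems for traces.

We replace these constructions by a count of preimages under $f$ itself
(Proposition~\ref{prop}). The count uses only the area formula and an
integration by parts. We also choose the auxiliary sphere in such a way that
the proposition is applied once, rather than first to obtain small oscillation
and then again to obtain the estimate.

The ingredients are not new. Defining the degree of a Sobolev mapping by the
area formula, and proving that it is constant by showing that its gradient
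vanishes, is the approach of Giaquinta, Modica and Sou\v{c}ek \cite{GMS}.
Degree arguments for the continuity of mappings into $\R^n$ appear in
\cite{Sv,FG,LS}. The last step of Proposition~\ref{prop} is the usual way of
proving weak monotonicity, see \cite{IKO,HK}, and the selection of a sphere is
the Courant--Lebesgue argument. From \cite{GHP} we take the reduction to a
Euclidean ball and the idea of comparing $\int J_f$ with the volume of a region
in $N$. What we contribute is the observation that the count makes the other
constructions unnecessary.

Section~\ref{sec:eucl} explains the idea in $\R^n$. Section~\ref{sec:man}
contains the proof of Theorem~\ref{thm:main}. It uses neither
Theorem~\ref{thm:eucl} nor any result of \cite{GHP}, only three textbook facts
that are stated and justified in the Appendix (Section~\ref{sec:app}).

We write $B(r)$ and $S(r)$ for the ball and the sphere of radius $r$ about
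$0\in\R^n$, and $B(x,r)$ for a geodesic ball in $M$. Distances, diameters and
the volume $\Vol$ in $N$ are Riemannian. The norm $|Df|$ is the operator norm,
so $|J_f|\leq|Df|^n$. For an open set $G$, the \emph{essential image} $f[G]$ is
the smallest closed set that contains $f(x)$ for a.e.\ $x\in G$, and
$\osc_Gf=\diam f[G]$. If $f$ is continuous, this is the usual oscillation.

\section{The Euclidean case}\label{sec:eucl}

This section is an outline meant as motivation, and nothing later depends on it.

Theorem~\ref{thm:eucl} follows from Morrey's inequality on spheres and a
maximum principle: if $f$ maps the boundary of a ball $B$ into a closed ball
$K$, then it maps almost all of $B$ into $K$. To see this without a retraction,
let $U=\R^n\setminus K$ and let $m(y)$ be the number of preimages of $y$ in
$B$. For $\eta\in C_c^\infty(U)$, the function $\eta\circ f$ vanishes on
$\partial B$, so
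$$
\int_U m\,\frac{\partial\eta}{\partial y_1}\,dy
=\int_B\Big(\frac{\partial\eta}{\partial y_1}\circ f\Big)J_f\,dx
=\int_B d(\eta\circ f)\wedge df_2\wedge\dots\wedge df_n=0,
$$
and likewise for the other variables. Thus $m$ is constant in $U$. It is
integrable and $U$ has infinite measure, so $m=0$ in $U$. Finite distortion
then shows that $f$ does not enter $U$.

This computation is local in the target, so it makes sense on a manifold. The
only difference is that $U$ then has finite volume, and an integrable constant
need not be zero. However, the constant is an \emph{integer}, so it is zero as
soon as $\int_BJ_f<\Vol(U)$.

\section{Mappings between manifolds}\label{sec:man}

We first state the estimate for a mapping defined on a Euclidean ball. Here
$c_n$ is the constant in Morrey's inequality \eqref{eq:morrey}.

\begin{theorem}\label{thm:ball}
If $N$ is connected, there is $\eps_N>0$ with the following property. Whenever
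$f\in W^{1,n}(B(2R),N)$ has finite distortion and
$\int_{B(2R)}|Df|^n<\eps_N$, we have
$$
\Big(\osc_{B(r)}f\Big)^n\leq\frac{(2c_n)^n}{\log(R/r)}\int_{B(R)}|Df|^n
\qquad\text{for }0<r<R.
$$
\end{theorem}

Let us check right away that this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi$ is the characteristic function of a component of $N$, then
$D(\chi\circ f)=0$. So $f$ maps each component of $M$, up to a null set, into
one component of $N$. Since $Z$ meets finitely many components of $M$, we may
assume that $M$ and $N$ are connected.

Identify $T_xM$ with $\R^n$ by a positively oriented orthonormal basis. As $Z$
is compact, for small $R_o$ and all $x\in Z$ the mapping
$\exp_x\colon B(2R_o)\to B(x,2R_o)$ is an orientation preserving
$2$-bi-Lipschitz diffeomorphism that takes $B(s)$ onto $B(x,s)$ for
$s\leq 2R_o$. Hence $f\circ\exp_x$ has finite distortion and
$$
\int_{B(s)}|D(f\circ\exp_x)|^n\leq 4^n\int_{B(x,s)}|Df|^n
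\qquad\text{for }s\leq 2R_o .
$$
By absolute continuity of the integral, we can decrease $R_o$ so that the right
hand side is less than $\eps_N$ for all $x\in Z$. Theorem~\ref{thm:ball} now
gives \eqref{eq:main} with $C(n)=(8c_n)^n$.

In particular, for every $x\in M$ (take $Z=\{x\}$), the nested nonempty compact
sets $f[B(x,r)]$ shrink to a single point as $r\to0$. Call it $\tf(x)$. Each
$z\in B(x,r)$ is the center of a ball contained in $B(x,r)$, so
$$
\tf(B(x,r))\subset f[B(x,r)].
$$
Thus $\tf$ is continuous and satisfies \eqref{eq:main}. Also,
$\dist(f,\tf)\leq\osc_{B(x,r)}f$ a.e.\ in $B(x,r)$. For each $\delta>0$,
countably many balls on which this oscillation is less than $\delta$ cover $M$.
Therefore $\tf=f$ a.e.
\end{proof}

The heart of the matter is the following maximum principle.

\begin{proposition}\label{prop}
Let $B\subset\R^n$ be a ball and let $f\in W^{1,n}(B,N)$ have finite
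distortion. Let $U\subset N$ be a connected open set such that the trace of $f$
on $\partial B$ takes values in $N\setminus U$. If
$$
\int_BJ_f<\Vol(U),
$$
then $f(x)\in N\setminus U$ for a.e.\ $x\in B$.
\end{proposition}

\begin{proof}
The assumption on the trace gives
\begin{equation}\label{eq:zero}
\eta\circ f\in W^{1,n}_0(B)\qquad\text{for all }\eta\in C_c^\infty(U).
\end{equation}
Let $m$ be the integer valued function from the area formula
(Lemma~\ref{lem:area}). Since $J_f\geq0$, that formula yields
$\int_Nm\,\omega=\int_Bf^*\omega$ for every smooth $n$-form $\omega$ on $N$.

Each point of $U$ has a neighborhood $V\subset U$ with positively oriented
coordinates $y_1,\dots,y_n$ that extend to smooth functions on $N$. For
$\eta\in C_c^\infty(V)$, take
$\omega=dy_1\wedge\dots\wedge d\eta\wedge\dots\wedge dy_n$, with $d\eta$ in
place of $dy_i$. We get
$$
\int_V m\,\frac{\partial\eta}{\partial y_i}\,dy_1\wedge\dots\wedge dy_n
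=\int_B d(y_1\circ f)\wedge\dots\wedge d(\eta\circ f)\wedge\dots\wedge
d(y_n\circ f)=0,
$$
by \eqref{eq:zero} and Lemma~\ref{lem:jac}. So the distributional gradient of
$m$ vanishes in every such chart. As $U$ is connected, $m$ equals a constant
$m_o$ a.e.\ in $U$. This constant is a nonnegative integer, and
$$
m_o\Vol(U)=\int_{f^{-1}(U)}J_f\leq\int_BJ_f<\Vol(U).
$$
Hence $m_o=0$, and $J_f=0$ a.e.\ in $f^{-1}(U)$.

By finite distortion, $Df=0$ a.e.\ in $f^{-1}(U)$. For every
$\eta\in C_c^\infty(U)$, the chain rule now shows that $D(\eta\circ f)=0$
a.e.\ in $B$, so $\eta\circ f=0$ a.e.\ by \eqref{eq:zero}. Countably many of
the sets $\{\eta\neq0\}$ cover $U$, and thus $f^{-1}(U)$ has measure zero.
\end{proof}

It remains to find a good sphere to which the proposition can be applied.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Fix $\rho>0$, less than the injectivity radius of $N$, such that all balls of
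radius $\rho$ in $N$ have volume at most $\frac12\Vol(N)$. Put
$$
\eps_N=\min\Big\{\tfrac12\Vol(N),\ (\rho/c_n)^n\log2\Big\}.
$$
If $K\subset N$ is a closed ball of radius less than $\rho$, then
$\Vol(N\setminus K)\geq\eps_N$, and $N\setminus K$ is connected. Indeed, the
concentric sphere of radius $\rho$ is connected because $n\geq2$, and every
point of $N\setminus K$ is joined to it, outside $K$, by a segment of a
minimizing geodesic issuing from the center.

Given $0<r<R$, let
$$
a(t)=c_n\Big(t\int_{S(t)}|Df|^n\Big)^{1/n},
\qquad
\lambda=\essinf_{r<t<2R}a(t).
$$
Integrating $\lambda^n/t\leq a(t)^n/t$ over $(r,R)$ and over $(R,2R)$, we obtain
\begin{equation}\label{eq:two}
\lambda^n\log\frac Rr\leq c_n^n\int_{B(R)}|Df|^n,
\qquad
\lambda^n\log2\leq c_n^n\int_{B(2R)}|Df|^n<\rho^n\log2 .
\end{equation}
The second inequality says that $\lambda<\rho$. Take any
$\delta\in(\lambda,\rho)$. The radii $t\in(r,2R)$ with $a(t)<\delta$ form a set
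of positive measure. By Lemma~\ref{lem:sphere}, for one of them the trace of $f$
on $S(t)$ takes values in a closed ball $K$ of radius $\delta$. Since
$$
\int_{B(t)}J_f\leq\int_{B(2R)}|Df|^n<\eps_N\leq\Vol(N\setminus K),
$$
Proposition~\ref{prop} with $U=N\setminus K$ gives
$f[B(r)]\subset f[B(t)]\subset K$. Thus $\osc_{B(r)}f\leq2\delta$. Letting
$\delta\to\lambda$ and using the first inequality in \eqref{eq:two} completes
the proof.
\end{proof}

The condition $\int_BJ_f<\Vol(U)$ also accounts for the two discontinuous
examples discussed in \cite{GHP}. The Orlicz--Sobolev mapping of
$\mathbb S^n$, which originates in \cite{HIMO}, covers the target infinitely
many times near its singular point, so the left hand side is infinite. For the
mapping onto the noncompact graph of $\log|\log|x||$, the image of a small
sphere cuts off an end of small volume, so the right hand side is too small.

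\section{Appendix}\label{sec:app}

The facts collected here are standard, and none of them involves finite
distortion. Throughout, $B\subset\R^n$ is a ball. If $f\in W^{1,n}(B,N)$ and
$h\in C^\infty(N)$, then $h\circ f\in W^{1,n}(B)$, $d(h\circ f)=f^*dh$, and the
trace of $h\circ f$ is $h$ composed with the trace of $f$. This follows from the
Euclidean chain rule after extending $h$ to a function in $C_c^\infty(\R^k)$.

\subsection{The area formula}

\begin{lemma}\label{lem:area}
For $f\in W^{1,n}(B,N)$ there is an integrable function
$m\colon N\to\{0,1,2,\dots\}$ such that, for every bounded Borel function $g$ on
$N$,
$$
\int_B(g\circ f)\,|J_f|\,dx=\int_Ng\,m\,d\!\Vol .
$$
\end{lemma}

\begin{proof}
Up to a null set, $B$ is the union of disjoint Borel sets $E_j$,
$j=1,2,\dots$, on which $f$ takes values in $N$ and coincides, together with its
derivative, with a Lipschitz mapping $\R^n\to\R^k$ \cite[Section~6.6]{EG}. We
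have $|J_f|=\sqrt{\det(Df^TDf)}$ a.e., and $\Vol$ is the Hausdorff measure
$\mathcal H^n$ on $N$. So the area formula for Lipschitz mappings
\cite[Section~3.3]{EG} gives, for $g\geq0$,
$$
\int_{E_j}(g\circ f)\,|J_f|\,dx
=\int_Ng(y)\,\#\big(E_j\cap f^{-1}(y)\big)\,d\!\Vol(y).
$$
Sum over $j$ and let $m(y)=\sum_j\#(E_j\cap f^{-1}(y))$. The choice $g=1$ shows
that $m$ is integrable, and we reset it to $0$ on the null set where it is
infinite. The case of general $g$ follows by linearity.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{lem:jac}
If $u_1,\dots,u_n\in W^{1,n}(B)$ and one of these functions belongs to
$W^{1,n}_0(B)$, then $\int_Bdu_1\wedge\dots\wedge du_n=0$.
\end{lemma}

\begin{proof}
Say $u_1\in W^{1,n}_0(B)$. By H\"older's inequality, the integral is continuous
with respect to the $W^{1,n}$ norms. So we may assume that all $u_i$ are smooth
and that $u_1$ has compact support. Now apply Stokes' theorem to
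$u_1\,du_2\wedge\dots\wedge du_n$.
\end{proof}

\subsection{Morrey's inequality on spheres}

As $n>\dim S(t)$, each real valued $u\in W^{1,n}(S(t))$ has a continuous
representative, and
\begin{equation}\label{eq:morrey}
\osc_{S(t)}u\leq c_n\Big(t\int_{S(t)}|Du|^n\Big)^{1/n},
\end{equation}
where $c_n>0$ depends only on $n$; see \cite[Lemma~4.10.1]{IM}.

\begin{lemma}\label{lem:sphere}
Let $N$ be connected and $f\in W^{1,n}(B(T),N)$. For a.e.\ $t\in(0,T)$, the
trace of $f|_{B(t)}$ on $S(t)$ takes values in a closed ball in $N$ of radius
$c_n\big(t\int_{S(t)}|Df|^n\big)^{1/n}$.
\end{lemma}

\begin{proof}
Choose smooth $f_j\colon B(T)\to\R^k$ with
$\sum_j\|f_j-f\|_{W^{1,n}}^n<\infty$. By Fubini's theorem, for a.e.\ $t$ the
values of $f$ lie in $N$ a.e.\ on $S(t)$, and $f_j\to f$, $Df_j\to Df$ in
$L^n(S(t))$. For such $t$, the restriction $f|_{S(t)}$ is the trace of
$f|_{B(t)}$. It belongs to $W^{1,n}(S(t),N)$, and its derivative has norm at
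most $|Df|$. Take its continuous representative and let $p$ be one of its
values. Since $\dist(p,\cdot)$ is $1$-Lipschitz on $N$, the function
$u=\dist(p,f)$ belongs to $W^{1,n}(S(t))$ and $|Du|\leq|Df|$. As $u$ vanishes at
some point, \eqref{eq:morrey} gives the required bound for $u$ on all of $S(t)$.
\end{proof}

\end{document}
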